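\documentclass{lipics-v2021}
\usepackage{amsmath,amssymb}
\hideLIPIcs
\nolinenumbers

\title{Fréchet Gap Distance in Conditionally Optimal Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\gap}{d_{\mathcal{G}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\operatorname{#1}}

\begin{document}
\maketitle

\begin{abstract}
The Fréchet gap distance of two polygonal curves is the smallest difference between the longest and the shortest leash that a joint traversal can achieve. For curves with $n$ and $m\le n$ vertices in any fixed dimension, we compute it exactly in $\Oh(n^2m\log^3 n)$ expected time. The best previous exact algorithm, due to Fan and Raichel, takes $\Oh(n^5\log n)$ time.

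We then show that our bound is conditionally optimal up to subpolynomial factors, even in the plane. An $\Oh((n^2m)^{1-\varepsilon})$ time algorithm would decide the satisfiability of arbitrary Boolean formulas exponentially faster than exhaustive search.
\end{abstract}

\section{Introduction}

Two curves can be similar without being close: a trajectory may follow another at a fixed offset, as two vehicles do on parallel lanes. The Fréchet distance~\cite{AG95} only measures the longest leash that is needed to traverse both curves, so it cannot tell such a pair from two unrelated curves at the same distance. One remedy is to minimize the Fréchet distance over translations or other transformations~\cite{BKN21,BBHNW25}. Another is to ask that the leash length vary as little as possible. The resulting measure is the \emph{Fréchet gap distance}, and it is the subject of this paper.

Filtser and Katz~\cite{FK15} introduced the gap distance for point sequences of length $n$, and computed it in $\Oh(n^3)$ time. Fan and Raichel~\cite{FR17} introduced the continuous version. They gave an exact algorithm that runs in $\Oh(n^5\log n)$ time, and a $(1+\varepsilon)$-approximation that runs in $\Oh(n^2\log n+\frac{n^2}{\varepsilon}\log\frac1\varepsilon)$ time.

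The standard Fréchet distance has since seen faster exact~\cite{CH26} and approximate~\cite{HWZ26,LW26} algorithms. For the continuous gap distance, however, we know of neither a faster exact algorithm nor a superquadratic lower bound. Its complexity has thus remained open between $n^2$ and $n^5$.

\paragraph*{Our Contribution}
We show that the answer is $n^3$, up to subpolynomial factors and subject to a hardness assumption. For curves with $n$ and $m\le n$ vertices, we compute the gap distance in $\Oh(n^2m\log^3n)$ expected time (Theorem~\ref{thm:upper}). Conversely, an $\Oh((n^2m)^{1-\varepsilon})$ time algorithm in the plane would decide the satisfiability of de~Morgan formulas with $V$ variables and $w$ leaves in $2^{(1-\varepsilon)V}w^{\Oh(1)}$ time (Theorem~\ref{thm:lower}). We know of no such algorithm. The recently announced refutations of ETH and SETH (see the account in~\cite{Chu26}) concern CNF formulas of bounded clause width, and our lower bound relies on neither hypothesis.

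Our algorithm builds on the approach of Buchin, Buchin, Huang, Nusser and Wong~\cite{BBHNW25} to the Fréchet distance under transformations. They walk through the events in a parameter space and represent the continuous freespace by a grid of fixed size, padded with placeholders. Each of the many events at which two critical points swap then causes only $\Oh(1)$ updates, and all updates are processed offline. In our setting, the parameter is the position $s$ of a window $(s,s+g)$ of permitted leash lengths.

There are two obstacles. First, the reduction in~\cite{BBHNW25} needs the freespace of a cell to be convex, whereas ours has holes. We therefore represent the forbidden space instead, by $\Oh(1)$ boxes per cell. Second, the grid has $\Theta(n^4)$ vertices, so we cannot afford to build it. The structure of Bringmann, Künnemann and Nusser~\cite{BKN21} that is used in~\cite{BBHNW25} would also take about $n^{4/3}$ time per update, and the recent offline structure for general planar graphs~\cite{KW26} has polynomial update time as well. We show that the boxes can be processed without building the grid.

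Several ingredients have earlier sources. Chains of obstacles certify negative instances of the Fréchet distance in~\cite{BKN21b}. Our offline procedure combines divide and conquer over time~\cite{Epp94}, compression to terminals~\cite{BKN21,KW26}, and the description of an order by two linear orders~\cite{DM41,Kam75}. Our search for the optimal gap follows the sampling and sweeping scheme of~\cite{FR17,HR14}. For the lower bound, we encode indices in the digits of a continuous parameter as in~\cite{BKN21}, reduce from formulas as in~\cite{AB18}, and evaluate them by monotone programs in the spirit of~\cite{BLMS98}. The closest earlier lower bound is the cubic one for subtrajectory clustering by Gudmundsson and Wong~\cite{GW22}.

\paragraph*{Structure}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:barrier} shows that a window is feasible exactly if the boxes form no barrier. Section~\ref{sec:grid} turns barriers into paths in a grid graph, which we track as the window slides. Section~\ref{sec:opt} completes the algorithm, and Section~\ref{sec:lower} proves the lower bound.

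\section{Preliminaries}\label{sec:prelim}

Let $\pi\colon[1,n]\to\reals^d$ and $\sigma\colon[1,m]\to\reals^d$ be polygonal curves that are affine between consecutive integers. We assume that $d$ is fixed and $n\ge m\ge2$. The \emph{diagram} is the rectangle $[1,n]\times[1,m]$, and its \emph{cells} are the unit squares with integer corners. The leash length $f(x,y)=\norm{\pi(x)-\sigma(y)}$ is convex on every cell.

A path is \emph{monotone} if both of its coordinates are nondecreasing. A \emph{traversal} is a monotone path from $(1,1)$ to $(n,m)$. The \emph{Fréchet gap distance} is
\[
 \gap(\pi,\sigma)=\min_{\gamma\text{ traversal}}\Big(\max_{p\in\gamma}f(p)-\min_{p\in\gamma}f(p)\Big).
\]
The minimum exists by the Arzelà--Ascoli theorem, since traversals can be parameterized by $L_1$ arc length.

A \emph{window} is an open interval $(s,t)$, where $s$ may be negative. It is \emph{feasible} if $s<f<t$ holds along some traversal. Let $I_g$ be the open interval of all $s$ for which $(s,s+g)$ contains both $f(1,1)$ and $f(n,m)$. The next observation is immediate from the definitions.

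\begin{observation}\label{obs:window}
The values $s$ for which $(s,s+g)$ is feasible form an open subset of $I_g$. This subset is nonempty if and only if $\gap(\pi,\sigma)<g$.
\end{observation}

We use the real RAM, with the usual assumption that operations on semi-algebraic sets of constant description complexity take constant time. We make no general position assumption.

\section{From freespace reachability to barriers}\label{sec:barrier}

In this section we fix a window $(s,t)$ and replace the forbidden space by $\Oh(nm)$ axis-parallel boxes. The bounding box of a hole may touch a cell boundary at points where the hole does not. To keep the boxes away from these boundaries, we first let both curves pause at their vertices.

Let $\varphi(x)=i$ whenever $|x-i|\le\frac14$ for an integer $i$, and let $\varphi$ be continuous and affine in between. Set $F(x,y)=f(\varphi(x),\varphi(y))$. The lines $x=i\pm\frac14$ and $y=j\pm\frac14$ cut the diagram into $\Oh(nm)$ closed \emph{tiles}, and $F$ is convex on each of them. We call $[i+\frac14,i+\frac34]\times[j+\frac14,j+\frac34]$ an \emph{inner} tile, and all other tiles \emph{border} tiles. Inner tiles are pairwise disjoint and avoid the \emph{integer lines} $x=i$ and $y=j$. On a border tile, $F$ depends on at most one coordinate.

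\begin{definition}\label{def:boxes}
Every tile $C$ has the following \emph{slots}, each of which holds a closed box or is empty.
\begin{enumerate}
\item The \emph{near box} is the bounding box of the convex set $\{p\in C: F(p)\le s\}$. This set is the \emph{core} of the box.
\item For every segment $e$ in which an integer line meets $C$, and for each endpoint of $e$, the \emph{far box} is the maximal subsegment of $e$ that contains this endpoint and satisfies $F\ge t$. A far box is its own core.
\end{enumerate}
\end{definition}

By convexity, the far boxes cover all points with $F\ge t$ on the integer lines. Only the near box of an inner tile can differ from its core.

We write $B\to B'$ if $\op{left}(B')\le\op{right}(B)$ and $\op{top}(B')\ge\op{bottom}(B)$. A \emph{barrier} is a sequence of boxes $B_1\to\dots\to B_k$ with $k\ge1$, such that $B_1$ meets the left or top side of the diagram and $B_k$ meets its bottom or right side.

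We first explain why far boxes are needed only on the integer lines.

\begin{lemma}\label{lem:repair}
Let $p$ and $q$ lie in a common cell, with $f(p),f(q)<t$. If some monotone path from $p$ to $q$ satisfies $f>s$, then some monotone path from $p$ to $q$ satisfies $s<f<t$.
\end{lemma}
\begin{proof}
Let $s'$ be the minimum of $f$ on the given path, so $s<s'\le f(p)$. By compactness, there is a shortest monotone path from $p$ to $q$ among those with $f\ge s'$. Consider a maximal subpath on which $f>s'$. It is locally straight, because any sufficiently short piece of it may be replaced by its chord. Hence it is a segment, and each of its endpoints is $p$, $q$, or a point with $f=s'$. Convexity gives $f\le\max(f(p),f(q))<t$ on this segment.
\end{proof}

\begin{lemma}\label{lem:barrier}
The window $(s,t)$ is feasible if and only if there is no barrier.
\end{lemma}
\begin{proof}
Suppose that the window is feasible. The map $\varphi$ is a uniform limit of increasing homeomorphisms that fix the integers. Pulling a feasible traversal back along a sufficiently close one gives a traversal $\gamma$ with $s<F<t$. In particular, $\gamma$ avoids all cores.

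Call a point \emph{above} $\gamma$ if some point of $\gamma$ lies strictly to its lower right, and \emph{below} $\gamma$ if some point of $\gamma$ lies strictly to its upper left. These two sets are relatively open and disjoint. They cover the complement of $\gamma$ in the diagram, as $\gamma$ meets every line $x+y=\text{const}$ that meets the diagram. Hence every core lies entirely above or entirely below $\gamma$. If a box meets the left or top side, then so does its core, which is therefore above $\gamma$. Likewise, the core of a box that meets the bottom or right side is below $\gamma$.

To rule out a barrier, let $B\to B'$ and let the core of $B$ be above $\gamma$. It suffices to find a point in the core of $B'$ that lies weakly to the upper left of a point in the core of $B$.
\begin{itemize}
\item If $\op{right}(B')\le\op{left}(B)$, take a highest point of the core of $B'$ and a lowest point of the core of $B$.
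\item If $\op{bottom}(B')\ge\op{top}(B)$, take a leftmost point of the core of $B'$ and a rightmost point of the core of $B$.
\item Otherwise $B$ and $B'$ intersect, and we claim that their cores intersect. This is clear if $B=B'$ or if both boxes equal their cores. In the remaining case, one of them is the near box of an inner tile $C$. The other one meets $C$, so it is the near box of a border tile and equals its core. A common point of the two boxes lies in $C$ and has $F\le s$, so it belongs to both cores.
\end{itemize}

Conversely, suppose that there is no barrier. Let $\mathcal U$ consist of the boxes that meet the left or top side, and all boxes reachable from them via $\to$. For $\eta>0$, consider the set
\[
 S=\{x\le1\}\cup\{y\ge m\}\cup\bigcup_{B\in\mathcal U}\{x\le\op{right}(B)+\eta,\ y\ge\op{bottom}(B)-\eta\}.
\]
The boxes of $\mathcal U$ lie in the interior of $S$. For small $\eta$, all other boxes are disjoint from $S$. No box of $\mathcal U$ meets the bottom or right side, so for small $\eta$ the apexes of the quadrants lie in the interior of the diagram. The boundary of $S$ then contains a traversal $\gamma$ that avoids all boxes. Thus $F>s$ on $\gamma$, and $F<t$ wherever $\gamma$ meets an integer line.

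Cut $\gamma$ at its first and last point on every integer line. Each piece lies in one cell and has $F<t$ at both ends. The map $(\varphi,\varphi)$ preserves cells and monotonicity, so it turns each piece into a path to which Lemma~\ref{lem:repair} applies. The resulting paths together show that $(s,t)$ is feasible.
\end{proof}

\section{From barriers to grid graph reachability}\label{sec:grid}

In this section we fix $g$ and slide the window $(s,s+g)$ over $s\in I_g$. We represent the boxes in a grid whose size never changes, bound the number of updates, and then process them offline.

Consider the directed grid graph on $\{1,\dots,G\}^2$, in which $u$ reaches $v$ if and only if $u\le v$ in both coordinates. A \emph{link} is an additional edge from a vertex $v$ back to a vertex $u\le v$. For a set $E$ of links, we write $u\preceq_E v$ if $u$ reaches $v$ in the grid graph with the links $E$ added.

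Every slot contributes two $x$-coordinates, left and right, and two $y$-coordinates, bottom and top. An empty slot acts as a \emph{placeholder}: it takes its coordinates from the lower left corner of its tile. We give the two corner tiles at $(1,1)$ and $(n,m)$ four more placeholder slots, which are fixed at the points
\[
 a_1=(1,\tfrac98),\qquad a_2=(n-\tfrac18,m),\qquad b_1=(\tfrac98,1),\qquad b_2=(n,m-\tfrac18).
\]
Let $G=\Oh(nm)$ be twice the number of slots. We sort the $x$-coordinates and the $y$-coordinates. At equal values, left precedes right and bottom precedes top, and the remaining ties are broken by a fixed numbering. A pair $(x,y)$ of coordinates defines the grid vertex $(G+1-\op{rank}(x),\op{rank}(y))$.

Let $\op{ul}(B)$ and $\op{lr}(B)$ be the vertices defined by the upper left and the lower right corner of a slot $B$. By the tie-breaking rule, $\op{lr}(B)\le\op{ul}(B')$ holds if and only if $B\to B'$. In particular, $\op{lr}(B)\le\op{ul}(B)$. Let $E_s$ contain a link from $\op{ul}(B)$ to $\op{lr}(B)$ for every slot $B$ that holds a box.

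\begin{lemma}\label{lem:grid}
For $s\in I_g$, there is a barrier if and only if $\op{lr}(a_i)\preceq_{E_s}\op{ul}(b_j)$ for some $i,j\in\{1,2\}$.
\end{lemma}
\begin{proof}
Since $s\in I_g$, the two corner tiles hold no boxes. Hence no box meets $[1,\frac54)^2$ or $(n-\frac14,n]\times(m-\frac14,m]$. For a box $B$, the relations $a_1\to B$, $a_2\to B$, $B\to b_1$ and $B\to b_2$ therefore say that $B$ meets the left, top, bottom and right side, respectively. Moreover, $a_i\to b_j$ never holds. So every path from $\op{lr}(a_i)$ to $\op{ul}(b_j)$ uses a link, and the boxes of its links form a barrier. Conversely, every barrier gives such a path.
\end{proof}

To follow $E_s$ as $s$ changes, we track the following predicates.

\begin{definition}\label{def:events}
For every slot, its \emph{slot predicate} states that it holds a box. For two $x$-coordinates whose tiles lie in the same or in adjacent columns of tiles, their \emph{order predicate} states that the first precedes the second. Order predicates for $y$-coordinates are defined in the same way, using rows. An \emph{event} is a value of $s$ at which a predicate is not locally constant.
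\end{definition}

Every coordinate stays within its tile, so all other pairs of coordinates keep their order. The predicates therefore determine $E_s$. Their number is $\Oh(n\cdot m^2+m\cdot n^2)=\Oh(n^2m)$. Each predicate has a first-order definition of constant size in terms of at most two tiles. Hence it is a semi-algebraic subset of the $(s,g)$-plane of constant description complexity.

\begin{lemma}\label{lem:events}
In $\Oh(n^2m\log n)$ time, we can compute a sequence of $\Oh(n^2m)$ link insertions, link deletions and reachability queries, starting from the empty set of links, whose answers determine whether $\gap(\pi,\sigma)<g$.
\end{lemma}
\begin{proof}
If $I_g$ is empty, the answer is no. Otherwise, we compute the $\Oh(1)$ events of every predicate and sort them. They cut $I_g$ into $\Oh(n^2m)$ open intervals, on each of which $E_s$ is constant. By Observation~\ref{obs:window} and Lemmas~\ref{lem:barrier} and~\ref{lem:grid}, it suffices to ask four queries in each interval.

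For the first interval, we sort the coordinates and insert $\Oh(nm)$ links. When we pass to the next interval, a changed slot predicate adds or removes one link. A rank is one plus the number of preceding coordinates, so a changed order predicate changes two ranks by one each. We apply all changes that belong to the event, delete the old links of the affected slots, and insert their new links. This costs $\Oh(1)$ operations per change, and each predicate changes $\Oh(1)$ times.
\end{proof}

It remains to process these operations without building the grid. Write $u\lhd v$ if $u_x<v_x$ and $u_y>v_y$. This relation is transitive, and any two vertices are comparable under exactly one of $\le$ and $\lhd$. Write $u\lhd_E v$ if $u\lhd v$ and the two vertices are incomparable under $\preceq_E$. We define
\[
 u\le^1_E v\iff u\preceq_E v\text{ or }u\lhd_E v,\qquad
 u\le^2_E v\iff u\preceq_E v\text{ or }v\lhd_E u.
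\]

\begin{lemma}\label{lem:orders}
For every set $E$ of links, $\le_E^1$ and $\le_E^2$ are total preorders whose intersection is $\preceq_E$. All three preorders have the same equivalence classes.
\end{lemma}
\begin{proof}
We first show that $\lhd_E$ is transitive. Let $u\lhd_E w\lhd_E v$, so that $u\lhd v$. Suppose that there is a path from $u$ to $v$. Every grid edge and every link joins two vertices that are comparable under $\le$. Thus none of them joins a vertex $z\lhd w$ to a vertex $z'\rhd w$, and the path contains a vertex $z$ with $z\le w$ or $w\le z$. This gives $u\preceq_E w$ or $w\preceq_E v$, a contradiction. A path from $v$ to $u$ is excluded in the same way, so $u\lhd_E v$.

Totality is clear. For the transitivity of $\le^1_E$, two mixed cases remain. In both, assume that $u\le^1_Ev$ fails, so that $v\preceq_E u$ or $v\lhd_E u$. If $u\preceq_E w\lhd_E v$, we obtain $v\preceq_E w$ or $w\lhd_E u$. If $u\lhd_E w\preceq_E v$, we obtain $w\preceq_E u$ or $v\lhd_E w$. Each of these is a contradiction. The proof for $\le^2_E$ is symmetric.

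Finally, both orders agree with $\preceq_E$ on comparable pairs, and they order every incomparable pair strictly and in opposite ways. This proves the remaining claims.
\end{proof}

The \emph{summary} of $E$ on a vertex set $P$ consists of the ranks of the vertices of $P$ under $\le^1_E$ and $\le^2_E$. By Lemma~\ref{lem:orders}, it answers reachability queries within $P$ in constant time.

\begin{lemma}\label{lem:summary}
Let $|P|=\Oh(k)$, and let $E'$ be a set of $\Oh(k)$ links with endpoints in $P$. From the summary of $E$ on $P$, we can compute the summary of $E\cup E'$ on $P$ in $\Oh(k\log k)$ time.
\end{lemma}
\begin{proof}
We build a digraph $H$ on $P$ and some auxiliary nodes. Join the vertices of each equivalence class in a cycle, and pick one representative per class. Split the representatives into a lower and an upper half under $\le_E^1$. Create a directed path with one auxiliary node per representative, in the order $\le_E^2$. Every lower representative gets an edge to its node, and every upper representative gets an edge from its node. Recurse on both halves. This takes $\Oh(k\log k)$ time, and by Lemma~\ref{lem:orders} reachability within $P$ is now $\preceq_E$.

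Add the links $E'$ to $H$. Since their endpoints lie in $P$, reachability within $P$ becomes $\preceq_{E\cup E'}$. Contract the strongly connected components, and call a component a \emph{class} if it contains a vertex of $P$. We now remove source components one at a time. If there is a source that is not a class, we remove it. Otherwise, the sources are exactly the minimal remaining classes. They are pairwise incomparable, so $\le^1_{E\cup E'}$ orders them by the $x$-coordinates of arbitrary representatives. The first remaining class under $\le^1_{E\cup E'}$ is minimal, and is therefore the source with the smallest $x$-coordinate. We remove this source.

The classes are thus removed in the order $\le^1_{E\cup E'}$. Choosing the largest $x$-coordinate instead yields $\le^2_{E\cup E'}$. Only classes enter a priority queue, so the total time is $\Oh(k\log k)$.
\end{proof}

\begin{lemma}\label{lem:offline}
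A given sequence of $U$ link insertions, link deletions and reachability queries, starting from the empty set of links, can be processed in $\Oh(U\log^2U)$ time.
\end{lemma}
\begin{proof}
Treat every insertion as a new link, and halve the sequence recursively. For an interval $I$ of the recursion, let $P_I$ be the set of the $\Oh(|I|)$ vertices named by its operations. Let $E_I$ be the set of links that are inserted before $I$ and not deleted before the end of $I$. We compute the summary of $E_I$ on $P_I$ from the top down.

At the root, $E_I$ is empty, and the two orders are the lexicographic orders by $(x,y)$ and by $(y,x)$. If $J$ is a half of $I$, then $E_J\supseteq E_I$, and every link of $E_J\setminus E_I$ is inserted or deleted in $I$. We apply Lemma~\ref{lem:summary} and restrict the result to $P_J$. If $J$ is a single query, then $E_J$ is the current set of links, so the summary answers it. Each of the $\Oh(\log U)$ levels takes $\Oh(U\log U)$ time.
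\end{proof}

Lemmas~\ref{lem:events} and~\ref{lem:offline} together give the decision algorithm.

\begin{lemma}\label{lem:decide}
Given $g$, we can decide deterministically in $\Oh(n^2m\log^2n)$ time whether $\gap(\pi,\sigma)<g$.
\end{lemma}

\section{Computing the Fréchet gap distance}\label{sec:opt}

We now find $g^*=\gap(\pi,\sigma)$ with $\Oh(\log n)$ calls to Lemma~\ref{lem:decide}. We use two standard facts. An \emph{arc} is the graph $s=s(g)$ of an analytic semi-algebraic function of constant description complexity over an open interval. Two arcs either coincide wherever both are defined, or share $\Oh(1)$ points. In the second case we call the shared points \emph{crossings}.

\begin{fact}[Cylindrical decomposition, see~\cite{BPR06}]\label{fact:cad}
Let $S\subseteq\reals^2$ be semi-algebraic of constant description complexity. In constant time, one can cut the $g$-axis at $\Oh(1)$ \emph{breakpoints} and find $\Oh(1)$ disjoint arcs over each resulting open interval, such that membership in $S$ is constant on each region into which these arcs cut the slab over the interval.
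\end{fact}

\begin{fact}[Plane sweep~\cite{BO79}]\label{fact:sweep}
Given $A$ distinct arcs that span a slab, their crossings in the slab can be listed in $\Oh((A+k)\log A)$ time, where $k$ is the number of pairs that cross in the slab.
\end{fact}

Apply Fact~\ref{fact:cad} to all predicates of Definition~\ref{def:events} and to the condition $s\in I_g$. This gives $A=\Oh(n^2m)$ arcs and $\Oh(n^2m)$ breakpoints. A \emph{candidate} is a breakpoint or the $g$-coordinate of a crossing.

\begin{observation}\label{obs:candidate}
The value $g^*$ is a candidate.
\end{observation}
\begin{proof}
Over an open interval without candidates, the arcs keep their order, including ties. The intervals between consecutive arcs therefore carry the same truth values for every $g$. By the proof of Lemma~\ref{lem:events}, these truth values determine whether $g^*<g$. The answer changes at $g^*$, so no such interval contains $g^*$.
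\end{proof}

\begin{theorem}\label{thm:upper}
The Fréchet gap distance of two polygonal curves in $\reals^d$ with $n$ and $m\le n$ vertices can be computed in $\Oh(n^2m\log^3n)$ expected time.
\end{theorem}
\begin{proof}
We maintain an interval $[g_0,g_1)$ that contains $g^*$, starting with $[0,1+\max f)$. Given polynomially many values, a binary search with $\Oh(\log n)$ calls to Lemma~\ref{lem:decide} shrinks the interval until none of them lies in its interior. We do this three times.

First, we search the breakpoints. Afterwards, every arc that meets the slab $g_0<g<g_1$ spans it. Second, we draw $A$ pairs of arcs uniformly and independently, and search their crossings. Third, we merge the arcs that coincide in the slab, list the remaining crossings in the slab by Fact~\ref{fact:sweep}, and search those. Now $(g_0,g_1)$ contains no candidate, so $g^*=g_0$ by Observation~\ref{obs:candidate}.

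It remains to bound the number of pairs that cross in the slab after the second search. Order the pairs that have a crossing with $g>g^*$ by the smallest such $g$. If at least $k$ pairs cross in $(g^*,g_1)$, then none of the first $k$ pairs was drawn. This has probability at most $(1-k/A^2)^A\le e^{-k/A}$. Summing over $k$ bounds the expected number of such pairs by $\Oh(A)$. The same argument applies to $(g_0,g^*]$. Hence the calls to Lemma~\ref{lem:decide} dominate the expected running time.
\end{proof}

\section{From formula satisfiability to the Fréchet gap distance}\label{sec:lower}

We reduce from the following \emph{triple problem}. The input is a formula $\psi$ of binary AND and OR gates with $w$ leaves. Each leaf is a Boolean function, given as a table, of one of the three variables $a,c\in\{0,\dots,N-1\}$ and $b\in\{0,\dots,M-1\}$. The question is whether some triple $(a,b,c)$ satisfies $\psi$. We set
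\[
 \Lambda=MN^2,\qquad K=1000\Lambda,\qquad R=200K^2 .
\]
For $\nu\in[0,\Lambda-1]$, let $W_\nu=[R+\nu/5,\,4R+\nu/5]$. The interval $W_\nu$ with $\nu=bN^2+aN+c$ will represent the triple $(a,b,c)$.

The curve $\sigma$ will be small compared to $R$. A vertex of $\pi$ at distance about $R$ or $4R$ then acts on $\sigma$ like a half-plane. A \emph{test} is an inequality $\ip uz\le h+\epsilon\nu$ on a point $z\in\reals^2$, where $u$ is an integer vector of length $5$, $h$ is an integer with $|h|\le11K$, and $\epsilon\in\{-1,1\}$. A point \emph{passes} the test if the inequality holds, and \emph{fails} it if $\ip uz>h+\epsilon\nu+\frac14$. A \emph{run} assigns positions on $\sigma$, in nondecreasing order, to a given sequence of tests. The run is \emph{exact} if all tests are passed at their positions, and \emph{loose} if none is failed.

\begin{lemma}\label{lem:realize}
Let $\sigma$ lie within distance $3K$ of the origin. For every sequence of tests, one can construct a curve $\pi$ with $\Oh(1)$ vertices per test such that the following holds for all $\nu\in[0,\Lambda-1]$.
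\begin{enumerate}
\item If there is an exact run, then $f\in W_\nu$ along some traversal.
\item If $f\in W_\nu$ along some traversal, then there is a loose run.
\end{enumerate}
Moreover, $\gap(\pi,\sigma)\le3R$ if and only if $f\in W_\nu$ along some traversal for some $\nu\in[0,\Lambda-1]$.
\end{lemma}
\begin{proof}
For a test, let $\hat u=u/5$. We define a vertex $P$ and, for a point $z$ of $\sigma$, a number $D$:
\begin{align*}
 \epsilon=-1:&\quad P=\big(R+\tfrac h5\big)\hat u, & D&=R+\tfrac15\big(h-\ip uz\big),\\
 \epsilon=+1:&\quad P=-\big(4R-\tfrac h5-\tfrac1{20}\big)\hat u, & D&=4R+\tfrac15\big(\ip uz-h-\tfrac14\big).
\end{align*}
The component of $P-z$ along $\hat u$ has length $D\ge R/2$, and the orthogonal component has length at most $3K$. Hence $D\le\norm{P-z}\le D+9K^2/R\le D+\frac1{20}$. It follows that $\norm{P-z}\in W_\nu$ if $z$ passes the test, and $\norm{P-z}\notin W_\nu$ if $z$ fails it.

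Let the \emph{hub} of the test be $2RP/\norm P$, and let $e_1=(1,0)$. The curve $\pi$ starts at $\sigma(1)+(R+\frac{\Lambda-1}5)e_1$ and moves to $2Re_1$. For each test in turn, it moves to the hub, to $P$, and back to the hub. It then returns to $2Re_1$ and ends at $\sigma(m)+4Re_1$. All moves between points of the circle of radius $2R$ use $\Oh(1)$ chords of at most $90^\circ$, with intermediate vertices on the axes. Every point of these chords has norm in $[\sqrt2R,2R]$, so its distance to every point of $\sigma$ lies in $W_\nu$.

Given an exact run, we move along $\sigma$ only while $\pi$ is on these chords. Between a hub and its vertex $P$, the distance to the current point of $\sigma$ is monotone, so it stays in $W_\nu$. On the first and the last edge of $\pi$, we stay at $\sigma(1)$ and $\sigma(m)$. There the first coordinate of the leash bounds its length from below by $R+\frac{\Lambda-1}5$, and convexity bounds it from above by $4R$. This proves the first claim. For the second, take the positions on $\sigma$ at which the traversal visits the vertices $P$.

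Finally, every $W_\nu$ has length $3R$. Conversely, a traversal of gap at most $3R$ includes the leash lengths $R+\frac{\Lambda-1}5$ and $4R$. Its shortest leash is thus $R+\nu/5$ for some $\nu\in[0,\Lambda-1]$, and $f\in W_\nu$ along it.
\end{proof}

A run can only move forward, so we evaluate $\psi$ with a counter that never decreases. A \emph{program} is a sequence of steps acting on an integer state. In each step, every state is marked \emph{stay} or \emph{advance}, except that one state may instead \emph{read} a leaf. Advancing adds one to the state. A reading state advances if and only if its leaf is false.

\begin{lemma}\label{lem:program}
Let $\delta<w$ be the number of OR gates of $\psi$. There is a program with $T<3w$ steps that takes state $0$ to $\delta$ if $\psi$ is true, and to $\delta+1$ if $\psi$ is false.
\end{lemma}
\begin{proof}
For a subformula $\chi$ with $\delta_\chi$ OR gates and a state $k$, we construct a program $\Pi(\chi,k)$. It adds $\delta_\chi$ to every state, except that it adds $\delta_\chi+1$ to state $k$ if $\chi$ is false.

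For a leaf, we use one step in which $k$ reads the leaf and all other states stay. For $\chi_1\wedge\chi_2$, we use $\Pi(\chi_1,k)$ followed by $\Pi(\chi_2,k+\delta_{\chi_1})$. For $\chi_1\vee\chi_2$, we first advance exactly the states above $k$. We then apply $\Pi(\chi_1,k)$ and $\Pi(\chi_2,k+\delta_{\chi_1}+1)$. At this point, an initial state $k'<k$ has gained $\delta_\chi-1$, and an initial state $k'>k$ has gained $\delta_\chi$. The initial state $k$ has gained $\delta_\chi-1$ if $\chi_1$ is true, $\delta_\chi$ if only $\chi_2$ is true, and $\delta_\chi+1$ otherwise. A last step advances exactly the states below $k+\delta_\chi$. The program $\Pi(\psi,0)$ has $w+2\delta$ steps.
\end{proof}

The states that occur lie in $\{0,\dots,w\}$. We number the steps from $0$, and represent state $k$ at step $j$ by the index $\ell=j(w+1)+k$. Let $p_j(a)=1$ if step $j$ reads a leaf of the variable $a$ that is false at $a$, and let $p_j(a)=0$ otherwise. Define $p'_j(c)$ in the same way for the variable $c$. Let $q(b,\ell)=-1$ if $k$ is marked stay in step $j$. Let $q(b,\ell)=1$ if $k$ is marked advance, or reads a leaf of the variable $b$ that is false at $b$. In all other cases, including $\ell\ge T(w+1)$, let $q(b,\ell)=0$. Since $p_j(a)+p_j'(c)\le1$,
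\begin{equation}\label{eq:advance}
 \text{state $k$ advances in step $j$}\iff p_j(a)+p'_j(c)+q(b,\ell)\ge1 .
\end{equation}

We now construct $\sigma$. Let $e_1,\dots,e_4$ be the vectors $(1,0),(0,1),(-1,0),(0,-1)$, with indices taken modulo $4$, and let $\epsilon_r=(-1)^r$. Set $L=T(w+1)+\delta+1$. For $0\le b<M$ and $0\le\ell<L$, \emph{loop} $(b,\ell)$ is the rectangle whose \emph{side} $r$ lies on the line
\[
 \ip{e_r}z=K+\epsilon_rB_r/4,\qquad\text{where } B_1=B_3=B_4=bN^2\text{ and }B_2=bN^2+q(b,\ell).
\]
The loop traverses its sides $1,2,3,4$ counterclockwise. It starts and ends at a corner $z_b$ that does not depend on $\ell$. \emph{Block} $b$ is the concatenation of the loops $(b,0),\dots,(b,L-1)$. For $0\le b\le M$, we define the \emph{tip}
\[
 \tau_b=\big(2K-(b-1)N^2/5\big)e_1+\big(2K+bN^2/5\big)e_4 .
\]
The curve $\sigma$ visits $\tau_0$, block $0$, $\tau_1$, block $1$, and so on, and ends at $\tau_M$. It lies within distance $3K$ of the origin. When the block is understood, $(\ell,r,y)$ denotes the position on side $r$ of loop $\ell$ with $\ip{e_{r+1}}z=y$. The coordinate $y$ increases along the side, from about $-K$ to about $K$.

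We use the following tests, where $A$ and $C$ are integers of absolute value at most $N^2$:
\begin{align*}
 \op{entry}(r,A):&\quad \ip{4e_r-3e_{r+1}}z\le4K+\epsilon_r(\nu-2A),\\
 \op{exit}(r,C):&\quad \ip{4e_r+3e_{r+1}}z\le4K+\epsilon_r(\nu-2C),\\
 \op{go}(r):&\quad \ip{-5e_r}z\le-3K+\nu,\\
 \op{start}:&\quad \ip{5e_2}z\le-10K+N^2-1-\nu,\\
 \op{end}:&\quad \ip{5e_3}z\le-10K+\nu .
\end{align*}
Let $\op{jump}(r,C,A)$ be the test $\op{exit}(r,C)$ followed by $\op{entry}(r+1,A)$. A \emph{lap} is the sequence $\op{go}(2),\op{go}(4),\op{go}(1)$. The \emph{gadget} of step $j$ consists of the following tests, in this order.
\begin{enumerate}
\item The test $\op{entry}(1,N-1)$.
\item List 1: $\op{jump}(1,(i-1)N,\,iN+p_j(i))$ for $i=N-1,\dots,0$.
\item List 2: $\op{jump}(2,\,i+p'_j(i),\,i-1)$ for $i=0,\dots,N-1$.
\item List 3: $\op{jump}(3,\,iN,\,(i+1)N)$ for $i=N-1,\dots,0$.
\item The tests $\op{exit}(4,0)$, $\op{go}(4)$ and $\op{go}(1)$.
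\end{enumerate}
The full sequence begins with $\op{start}$. For each step, it continues with the gadget of that step and $w$ laps. It finishes with $\op{go}(2)$ and $\op{end}$. Let $\pi$ be the curve that Lemma~\ref{lem:realize} gives for this sequence.

Intuitively, $\op{start}$ and $\op{end}$ confine a run to block $b$, and the three lists pick out the digits $a$ and $c$ of $\nu$. A gadget takes one loop if the state stays, and two loops if it advances. The next observation records where the tests are passed.

\begin{observation}\label{obs:tests}
Let $\nu\in[0,\Lambda-1]$. For a loop, define $\op{in}_r(A)=\epsilon_r(2A+B_r-\nu)/3$ and $\op{out}_r(C)=\epsilon_r(\nu-B_r-2C)/3$. Both values lie in $(-K/8,K/8)$, and
\begin{equation}\label{eq:side}
 \op{in}_r(A)-\op{out}_r(C)=\tfrac23\,\epsilon_r\,(A+B_r+C-\nu).
\end{equation}
\begin{enumerate}
\item On side $r$, the test $\op{entry}(r,A)$ is passed if $y\ge\op{in}_r(A)$ and failed if $y<\op{in}_r(A)-\frac1{12}$. The test $\op{exit}(r,C)$ is passed if $y\le\op{out}_r(C)$ and failed if $y>\op{out}_r(C)+\frac1{12}$.
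\item On side $r+1$, the test $\op{exit}(r,C)$ is passed if $y\ge-K/8$ and failed if $y\le-K/2$. On side $r$, the test $\op{entry}(r+1,A)$ is passed if $y\le K/8$ and failed if $y\ge K/2$. All tips fail $\op{entry}(1,A)$.
\item The test $\op{go}(r)$ is passed on side $r$, and failed wherever $\ip{e_r}z\le K/2$.
\item All loops fail $\op{start}$ and $\op{end}$. At $\tau_{b'}$, these two tests read $\nu\le(b'+1)N^2-1$ and $(b'-1)N^2\le\nu$, respectively.
\end{enumerate}
\end{observation}
\begin{proof}
On side $r$, the left-hand sides of $\op{entry}(r,A)$ and $\op{exit}(r,C)$ are $4K+\epsilon_rB_r-3y$ and $4K+\epsilon_rB_r+3y$, which gives the first item. In the second item, the left-hand sides are within $\Lambda$ of $3K-4y$ and $3K+4y$, and exceed $13K$ at a tip. The right-hand sides are within $3\Lambda$ of $4K$. The last two items follow by substitution.
\end{proof}

\begin{lemma}\label{lem:complete}
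If $(a,b,c)$ satisfies $\psi$, then there is an exact run for $\nu=bN^2+aN+c$.
\end{lemma}
\begin{proof}
We pass $\op{start}$ at $\tau_b$ and continue in block $b$. If step $j$ is executed in state $k$, we begin its gadget at the start of loop $\ell=j(w+1)+k$. Note that $\ell\le L-2$. A lap can be passed within one loop, on its sides $2$ and $4$ and at its end. So it suffices to finish the gadget at the end of loop $\ell$ if the state stays, and at the end of loop $\ell+1$ if it advances. We use Observation~\ref{obs:tests} throughout.

If the state advances, we pass the first test at $(\ell,1,K/8)$, all of list $r$ at $(\ell,r+1,K/8)$, and $\op{exit}(4,0)$ at $(\ell+1,1,0)$. We pass $\op{go}(4)$ and $\op{go}(1)$ at the end of loop $\ell+1$.

If the state stays, we use the four positions $Z_r=(\ell,r,\op{in}_r(A_r))$, where
\[
 A_1=N-1,\qquad A_2=aN+p_j(a),\qquad A_3=c,\qquad A_4=aN .
\]
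The position $Z_r$ passes all tests $\op{exit}(r-1,\cdot)$ and $\op{entry}(r+1,\cdot)$. It passes $\op{entry}(r,A)$ if $\epsilon_rA\le\epsilon_rA_r$. By~\eqref{eq:side}, it passes $\op{exit}(r,C)$ if $\epsilon_r(A_r+B_r+C-\nu)\le0$. We assign the tests as follows.
\begin{itemize}
\item $Z_1$ takes the first test and the jumps $i>a$ of list 1. Here $A_1+B_1+(i-1)N\ge\nu$.
\item $Z_2$ takes the jumps $i\le a$ of list 1, for which $iN+p_j(i)\le A_2$. It also takes the jumps $i\le c$ of list 2. For these, $i+p'_j(i)\le c+p'_j(c)$, so~\eqref{eq:advance} gives $A_2+B_2+i+p'_j(i)\le\nu$.
\item $Z_3$ takes the jumps $i>c$ of list 2, for which $i-1\ge A_3$. It also takes the jumps $i\ge a$ of list 3, for which $A_3+B_3+iN\ge\nu$.
\item $Z_4$ takes the jumps $i<a$ of list 3, for which $(i+1)N\le A_4$. It also takes $\op{exit}(4,0)$, since $A_4+B_4\le\nu$.
\end{itemize}
We pass $\op{go}(4)$ and $\op{go}(1)$ at the end of loop $\ell$.

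The final state is $\delta$, so the last lap ends at the start of loop $L-1$. We pass $\op{go}(2)$ on side $2$ of this loop, and $\op{end}$ at $\tau_{b+1}$.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that there is a loose run for $\nu\in[0,\Lambda-1]$. Let $\Sigma=bN^2+aN+c$ be an integer nearest to $\nu$. Then $(a,b,c)$ satisfies $\psi$.
\end{lemma}
\begin{proof}
We bound the positions of the run from below, using one principle. Suppose that the run has reached a position, that is, it is at or after this position. If a later test is failed on an entire piece of $\sigma$ that starts there, then this test moves the run beyond the piece. Note that a test that is failed at both ends of an edge is failed along the edge.

In block $b$, let $\mu_\ell=(\ell-1,4,K/2)$ for $1\le\ell\le L$. Let $\mu_0$ be the last vertex of block $b-1$, or $\tau_0$ if $b=0$. Since $\nu\ge bN^2-\frac12$, all vertices before $\tau_b$ fail $\op{start}$. So after $\op{start}$ the run has reached $\mu_0$.

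By Observation~\ref{obs:tests}(3), the tests $\op{go}(4),\op{go}(1)$ move a run that has reached $(\ell,1,-K/2)$ beyond $(\ell,3,K/2)$ and then to $\mu_{\ell+1}$. For $1\le\ell<L$, the test $\op{go}(2)$ moves a run from $\mu_\ell$ beyond $(\ell,1,K/2)$. Hence a lap moves it from $\mu_\ell$ to $\mu_{\ell+1}$.

Now suppose that the run has reached $\mu_\ell$ before the gadget of step $j$, where $\ell=j(w+1)+k$ and $k$ is the current state on input $(a,b,c)$. Say that the run \emph{holds} $A$ on side $r$ if it has reached $(\ell,r,\op{in}_r(A)-\frac1{12})$. By Observation~\ref{obs:tests}(1,2), it holds $N-1$ on side $1$ after the first test. In particular, it reaches $\mu_{\ell+1}$ by the end of the gadget.

Assume that the state advances. We claim that the run then reaches $\mu_{\ell+2}$. Suppose that it holds $A$ on side $r$, and that $\epsilon_r(A+B_r+C-\Sigma)\ge1$. As $|\nu-\Sigma|\le\frac12$, equation~\eqref{eq:side} gives $\op{in}_r(A)-\op{out}_r(C)\ge\frac13$. So $\op{exit}(r,C)$ is failed on the rest of side $r$, and on the next side up to $y=-K/2$. For $r\le3$, the run therefore holds $A'$ on side $r+1$ after $\op{jump}(r,C,A')$. We apply this argument four times.
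\begin{center}
\begin{tabular}{c|c|c|c|c}
$r$ & test & $A$ & $C$ & $A+B_r+C$\\\hline
$1$ & jump $i=a$ of list 1 & $N-1$ & $(a-1)N$ & $\le\Sigma-1$\\
$2$ & jump $i=c$ of list 2 & $aN+p_j(a)$ & $c+p'_j(c)$ & $\ge\Sigma+1$ by~\eqref{eq:advance}\\
$3$ & jump $i=a$ of list 3 & $c-1$ & $aN$ & $=\Sigma-1$\\
$4$ & $\op{exit}(4,0)$ & $(a+1)N$ & $0$ & $\ge\Sigma+1$
\end{tabular}
\end{center}
After the last row, the run has reached $(\ell+1,1,-K/2)$. The tests $\op{go}(4),\op{go}(1)$ then move it to $\mu_{\ell+2}$, as claimed.

In both cases, the $w$ laps bring the run to the position $\mu_{\ell'}$ that represents the next state at step $j+1$. If $\psi$ is false, then by induction the run reaches $\mu_L$ after the last lap. The test $\op{go}(2)$ is failed from $\mu_L$ through $\tau_{b+1}$ and up to the first vertex of block $b+1$, if that block exists. Thus the block exists, and the run moves beyond this vertex. But $\nu\le(b+1)N^2-\frac12$, so all vertices after $\tau_{b+1}$ fail $\op{end}$. This is a contradiction.
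\end{proof}

We can now collect the results of this section. By Lemmas~\ref{lem:realize}, \ref{lem:complete} and~\ref{lem:sound}, we have $\gap(\pi,\sigma)\le3R$ if and only if some triple satisfies $\psi$. The curve $\pi$ has $\Oh(wN+w^2)$ vertices, and $\sigma$ has $\Oh(w^2M)$ vertices. After scaling by $100$, all coordinates are integers of absolute value $\Oh(\Lambda^2)$.

\begin{theorem}\label{thm:lower}
Fix $\alpha\in(0,1]$ and $\varepsilon\in(0,\frac12]$. Suppose that the Fréchet gap distance of planar curves with $n$ and $m=\Theta(n^\alpha)$ vertices can be computed in $\Oh((n^2m)^{1-\varepsilon})$ time. Then, in the same model of computation, the satisfiability of de~Morgan formulas with $V$ variables and $w$ leaves can be decided in $2^{(1-\varepsilon)V}w^{\Oh(1)}$ time.
\end{theorem}
\begin{proof}
Split the variables into two groups of at most $\lceil V/(2+\alpha)\rceil$ variables and one group of at most $\lceil\alpha V/(2+\alpha)\rceil$ variables. Let $a$, $c$ and $b$ range over the assignments to these groups, repeating assignments if necessary. Every literal depends on one group, so we obtain a triple problem with $N=\Theta(2^{V/(2+\alpha)})$ and $M=\Theta(N^\alpha)$. The curves can be constructed in $Nw^{\Oh(1)}$ time. By repeating vertices, we ensure that $n=\Theta(w^{2/\alpha}N)$ and $m=\Theta(n^\alpha)$. Then $n^2m=2^Vw^{\Oh(1)}$, and the claim follows.
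\end{proof}

The 3-Orthogonal Vectors problem in dimension $D$ is a triple problem with $3D$ leaves. A strongly subcubic algorithm for the gap distance would therefore also solve it in $N^{3-\Omega(1)}D^{\Oh(1)}$ time. Our construction has an unconditional consequence as well.

\begin{corollary}
For all $n\ge m\ge2$, there are planar curves with $\Oh(n)$ and $\Oh(m)$ vertices and a value $g$ for which the following set has $\Omega(n^2m)$ connected components: the set of all $s$ such that $s\le f\le s+g$ along some traversal.
\end{corollary}
\begin{proof}
Take $N=2n$, $M=m$ and $g=3R$, and let $\psi$ be the single leaf ``$c$ is even''. By Lemmas~\ref{lem:realize}, \ref{lem:complete} and~\ref{lem:sound}, an integer $\nu\in[0,\Lambda-1]$ admits a traversal with $f\in W_\nu$ if and only if it is even.
\end{proof}

\section{Conclusion}

We have reduced the time for the continuous Fréchet gap distance from near-quintic to near-cubic, and shown that a further polynomial improvement would give a faster algorithm for formula satisfiability. The cubic term is the number of order changes that occur as the window slides, each of which we handle in polylogarithmic amortized time.

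Some questions remain. Our decision algorithm is deterministic, but the search for the optimum is randomized. Can the same bound be achieved deterministically, or with fewer logarithmic factors?

What is the complexity in one dimension? Our lower bound needs tests of different directions that meet the same edge of $\sigma$, so it does not apply to curves on the line.

\end{document}
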